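\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\K}{\mathbb{K}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Non-existence of finite-dimensional simple flexible nilalgebras which are neither commutative nor anticommutative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

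\begin{abstract}
We prove that a finite-dimensional simple commutative algebra of characteristic zero whose multiplication operators are nilpotent has no nonzero skew-symmetric biderivation. It follows that every finite-dimensional simple flexible nilalgebra of characteristic zero is commutative or anticommutative. Outside these two classes, this completes the classification of simple flexible power-associative algebras begun by A. A. Albert in 1948. In particular, a noncommutative simple flexible Lie-admissible nilalgebra is a Lie algebra. We also determine the flexible algebras whose commutator algebra is a direct sum of simple algebras, with no identity assumed on the commutator.
\end{abstract}

\section{Introduction}

Let $\A$ be a nonassociative algebra over a field of characteristic zero. Its product splits as $xy=x\circ y+\frac12[x,y]$, where $x\circ y=\frac12(xy+yx)$ and $[x,y]=xy-yx$. This gives a commutative algebra $\A^+=(\A,\circ)$ and an anticommutative algebra $\A^-=(\A,[\,,\,])$. One calls $\A$ {\it Lie-admissible} when $\A^-$ is a Lie algebra, {\it flexible} when $(xy)x=x(yx)$ identically, and {\it power-associative} when each element generates an associative subalgebra. A {\it nilalgebra} is a power-associative algebra whose elements are all nilpotent. A {\it biderivation} of an algebra is a bilinear operation on it which is a derivation in each variable.

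Each of the two parts of the product may be asked to be a biderivation of the other. Lie algebras with a symmetric biderivation correspond to the algebras of biderivation type of Benayadi and Oubba \cite{BO}. Answering a question of Bre\v{s}ar and Zhao \cite{BZ}, Bajo, Benayadi and Oubba \cite{BBO} showed that such a biderivation vanishes on a finite-dimensional perfect Lie algebra. Here we exchange the roles of the two parts. The commutator is a biderivation of $\A^+$ exactly when $\A$ is flexible, and the corresponding vanishing problem is a gap in the classical structure theory of nonassociative algebras.

That theory starts with Albert \cite{A48}. The finite-dimensional simple flexible power-associative algebras which are not nil were determined by Albert, Schafer, Kokoris and Oehmke \cite{A48,A50,S55,Ko,Oe}. Their arguments rest on the Peirce decomposition relative to an idempotent, and a nilalgebra has no nonzero idempotent. Simple anticommutative algebras are flexible nilalgebras, and the question is whether there are any other simple ones. For Lie-admissible algebras it asks whether a simple flexible nilalgebra must be a Lie algebra. Positive answers are known under assumptions on $\A^-$. Laufer and Tomber \cite{LT} treated the case in which $\A^-$ is a simple Lie algebra. Myung \cite{M72} treated centreless Lie algebras with a split abelian Cartan subalgebra and one-dimensional root spaces, and there are versions for Malcev algebras \cite{KMS,M86}. We know of no earlier result which needs no assumption on $\A^-$.

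Our main result is that {\it a finite-dimensional simple flexible nilalgebra is commutative or anticommutative}. Hence a noncommutative Lie-admissible one is a Lie algebra, and we obtain the full list of noncommutative simple flexible power-associative Lie-admissible algebras over an algebraically closed field. We do not decide whether a simple commutative nilalgebra exists. That is Albert's well-known solvability problem, and our result shows that the question above is equivalent to it. The proof only uses the nilpotency of the multiplication operators of $\A^+$. Under this weaker hypothesis simple commutative algebras do exist \cite{Engel}, so that both alternatives occur.

Albert also asked for the flexible algebras $\A$ such that $\A^-$ is a semisimple Lie algebra. This was solved by Benkart and Osborn \cite{BeOs} and by Okubo and Myung \cite{OM}, and later for Malcev algebras \cite{M86}. Our second result solves it when $\A^-$ is a direct sum of arbitrary simple anticommutative algebras.

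In both results the key point is that the Jacobi identity holds automatically. Section \ref{s2} translates the problem into one on skew-symmetric biderivations of simple commutative algebras. Section \ref{s3} gives two ways of enlarging the kernel of such a biderivation. In Section \ref{s4} we derive the Jacobi identity, and in Section \ref{s5} we treat the Lie-admissible case and prove the theorems.

\section{An equivalence result}\label{s2}

Unless the contrary is said, algebras are finite-dimensional over a field $\K$ of characteristic zero. An algebra is {\it simple} if its product is nonzero and it has no proper nonzero ideal. In a commutative algebra $(S,\circ)$ we write $L_x(y)=x\circ y$.

\begin{definition}
A {\it skew-symmetric biderivation} of a commutative algebra $(S,\circ)$ is a skew-symmetric bilinear map $\varphi:S\times S\to S$ such that
\begin{equation}\label{bider}
\varphi(x\circ y,z)=x\circ\varphi(y,z)+y\circ\varphi(x,z)
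\end{equation}
for all $x,y,z\in S$. Equivalently, $\varphi$ is skew-symmetric and each map $\varphi_x=\varphi(x,\cdot)$ is a derivation. The space of all such maps is denoted by $\B(S)$.
\end{definition}

The next fact is classical. We write $(x,y,z)=(xy)z-x(yz)$.

\begin{lemma}\label{flex}
An algebra $\A$ is flexible if and only if its commutator lies in $\B(\A^+)$.
\end{lemma}

\begin{proof}
The commutator lies in $\B(\A^+)$ if and only if $[y,x\circ x]=2x\circ[y,x]$ for all $x,y$. Once expanded, this reads
\begin{equation}\label{fl}
(x,y,x)=(y,x,x)+(x,x,y).
\end{equation}
In a flexible algebra both sides vanish, by the flexible law and its linearization. Conversely, (\ref{fl}) with $y=x$ gives $(x,x,x)=0$. Linearizing, we get $(x,y,x)+(y,x,x)+(x,x,y)=0$, and then (\ref{fl}) yields $(x,y,x)=0$.
\end{proof}

The first assertion below is the characteristic zero case of a theorem of Block \cite{Bl}. We include the short proof.

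\begin{theorem}\label{equi}
Let $\A$ be a flexible algebra which is not anticommutative. Then $\A$ is simple if and only if $\A^+$ is simple.

Therefore, the simple flexible algebras which are neither commutative nor anticommutative are those given by $xy=x\circ y+\frac12\varphi(x,y)$, where $(S,\circ)$ is a simple commutative algebra and $0\ne\varphi\in\B(S)$.
\end{theorem}

\begin{proof}
The ideals of $\A$ are the ideals of $\A^+$ which are stable under the derivations $D=[z,\cdot]$, $z\in\A$. So $\A$ is simple whenever $\A^+$ is.

Suppose that $\A$ is simple. The nonzero subspace $\A\circ\A$ is an ideal of $\A$, hence equals $\A$. Let $\M$ be the unital associative algebra generated by the operators $L_x$. Its radical is $J=\{r\in\M:\tr(r\M)=0\}$. Since $[D,L_x]=L_{Dx}$, we have $[D,\M]\subset\M$. The equality $\tr([D,r]m)=-\tr(r[D,m])$ then shows that $[D,J]\subset J$. Thus $J\A$ is an ideal of $\A$. It is proper because $J$ is nilpotent, so $J=0$.

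It follows that $\A^+=S_1\oplus\dots\oplus S_m$ is a direct sum of minimal ideals. As $S_i\circ S_j=0$ for $i\ne j$ and $\A\circ\A=\A$, we have $S_i\circ S_i=S_i$. Hence each $S_i$ is stable under derivations, and $m=1$. The last assertion now follows from Lemma \ref{flex}.
\end{proof}

\section{Some generalities on nilalgebras and biderivations}\label{s3}

\begin{definition}
A commutative algebra is an {\it Engel algebra} if all its operators $L_x$ are nilpotent.
\end{definition}

If $\A$ is a nilalgebra, so is $\A^+$, because powers are the same in both. The only property of nilalgebras that we need is the following one, due to Gerstenhaber \cite{Ge}.

\begin{lemma}\label{engel}
A commutative nilalgebra $S$ is an Engel algebra.
\end{lemma}

\begin{proof}
Put $n=\dim S$. The nonzero powers of a nilpotent element are linearly independent, so $x^{n+1}=0$ for all $x$. Choose $p\in t\K[t]$ with $p(t-t^2)\equiv t$ modulo $t^{n+1}$. The polynomial maps $F(x)=x-x^2$ and $G(x)=p(x)$ of $S$ satisfy $G(F(x))=x$. By the chain rule at the point $tx$,
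$$dG_{F(tx)}\,(I-2tL_x)=I.$$
So $\det(I-2tL_x)$ is a unit of $\K[t]$, which means that $L_x$ is nilpotent.
\end{proof}

\begin{definition}
The {\it kernel} of $\varphi\in\B(S)$ is $N(\varphi)=\{k\in S:\varphi_k=0\}$.
\end{definition}

The next two lemmas produce new biderivations from a given one, with control of their kernels. They hold in any commutative algebra $S$.

\begin{lemma}\label{mult}
Let $\varphi\in\B(S)$ and $k\in N(\varphi)$. Then $\psi(x,y)=k\circ\varphi(x,y)$ defines an element of $\B(S)$, and
$$N(\varphi)\subset N(\psi)=\{x\in S: k\circ x\in N(\varphi)\}.$$
\end{lemma}

\begin{proof}
By its definition, $\psi$ is skew-symmetric and $\psi_x=0$ for $x\in N(\varphi)$. Since $\varphi_k=0$, identity (\ref{bider}) gives $\varphi(k\circ x,y)=k\circ\varphi(x,y)$, that is, $\psi_x=\varphi_{k\circ x}$. Hence $\psi_x$ is a derivation, and it vanishes exactly when $k\circ x\in N(\varphi)$.
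\end{proof}

\begin{lemma}\label{jac}
The space $\B(S)$ is a $\Der(S)$-module for the action
$$(D\cdot\varphi)(x,y)=D\varphi(x,y)-\varphi(Dx,y)-\varphi(x,Dy).$$
For all $\varphi\in\B(S)$ and $z\in S$, one has $z\in N(\varphi_z\cdot\varphi)$. Moreover, $\varphi$ is a Lie bracket if and only if $\varphi_z\cdot\varphi=0$ for all $z\in S$.
\end{lemma}

\begin{proof}
The formula is the usual action on skew-symmetric bilinear maps. It preserves $\B(S)$ because
\begin{equation}\label{action}
(D\cdot\varphi)_x=[D,\varphi_x]-\varphi_{Dx}
\end{equation}
is a derivation. For $D=\varphi_z$ and $x=z$ both terms on the right vanish, since $\varphi(z,z)=0$. Finally, the equalities $\varphi_z\cdot\varphi=0$ are the Jacobi identity.
\end{proof}

\section{Reduction to the Lie-admissible case}\label{s4}

We now prove, in two different situations, that the elements of $\B(S)$ satisfy the Jacobi identity.

\begin{proposition}\label{red1}
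Let $S$ be a simple commutative Engel algebra. Every nonzero element of $\B(S)$ is a Lie bracket with trivial centre.
\end{proposition}

\begin{proof}
Assume $\B(S)\ne0$. Among its nonzero elements choose $\varphi$ whose kernel $N$ has the largest dimension. Take $k\in N$ and let $\psi$ be as in Lemma \ref{mult}. That lemma shows that $L_k(N)\subset N$. The operator induced by $L_k$ on the nonzero space $S/N$ is nilpotent, so there is $x\notin N$ with $k\circ x\in N$. Thus $N(\psi)$ contains $N$ strictly, and the choice of $\varphi$ forces $\psi=0$. By the description of $N(\psi)$, this says that $k\circ S\subset N$.

We have shown that $N$ is a proper ideal of $S$, so $N=0$. By maximality, {\it every} nonzero element of $\B(S)$ has zero kernel.

Now let $\varphi$ be any nonzero element of $\B(S)$ and let $0\ne z\in S$. By Lemma \ref{jac}, the kernel of $\varphi_z\cdot\varphi$ contains $z$. Hence $\varphi_z\cdot\varphi=0$, and $\varphi$ is a Lie bracket. Its centre is $N(\varphi)=0$.
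\end{proof}

The second situation is needed only for Theorem \ref{semisimple}. The space $\B(S)$ is the skew-symmetric prolongation of the linear Lie algebra $\Der(S)$. For irreducible linear Lie algebras these prolongations were studied by Nagy \cite{Na}, Olmos and Reggiani \cite{OR} and Galaev \cite{Ga}, and the next proposition is close to their results. The invariant product allows a short direct proof.

\begin{proposition}\label{red2}
Let $\K$ be algebraically closed and let $S$ be a commutative algebra with $S\circ S\ne0$ on which $\dd=\Der(S)$ acts irreducibly. Then $\dd$ acts trivially on $\B(S)$. In particular, every element of $\B(S)$ is a Lie bracket.
\end{proposition}

\begin{proof}
We may assume $\B(S)\ne0$, so that $\dd\ne0$. An irreducible linear Lie algebra is reductive, and its centre consists of scalars. The identity is not a derivation of $S$, so $\dd$ is semisimple. Fix a triangular decomposition $\dd=\n^-\oplus\h\oplus\n^+$ and use the dominance order on weights. Let $v_+$ and $v_-$ be highest and lowest weight vectors of $S$, of weights $\Lambda$ and $-\Lambda^*$. By irreducibility $S\circ S=S$, so $\Lambda$ is a sum of two weights of $S$. Thus $\Lambda\equiv2\Lambda$ modulo the root lattice, and all the weights of $S$ and of $\B(S)$ lie in that lattice.

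For a simple Lie algebra, let $\theta$ be the highest root and $\theta_s$ the highest short root, with $\theta_s=\theta$ in the simply laced case. We use two standard facts: every nonzero dominant weight of the root lattice is $\ge\theta_s$, and the dominant weights $\le\theta$ are $0$, $\theta_s$ and $\theta$.

Let us first determine $\Lambda$. The tensor $v_+\otimes v_-$ generates the $\dd$-module $S\otimes S$, and the tensors annihilated by all the elements of $\B(S)$ form a proper submodule. So $\varphi(v_+,v_-)\ne0$ for some $\varphi\in\B(S)$. By skew-symmetry this vector lies in $\dd v_+\cap\dd v_-$. These two $\h$-modules therefore have a common weight, which gives
$$\Lambda+\Lambda^*=\gamma+\gamma',$$
where each of $\gamma,\gamma'$ is a positive root or zero. Since $S$ is faithful, the component of $\Lambda+\Lambda^*$ on any simple ideal of $\dd$ is $\ge2\theta_s$. It is then neither zero nor a root, because $2\theta_s\not\le\theta$. So both $\gamma$ and $\gamma'$ are roots of that ideal. Hence $\dd$ is simple and $\Lambda+\Lambda^*\le2\theta$. If $\dd$ is simply laced, then $\Lambda,\Lambda^*\ge\theta$, so both equal $\theta$. Otherwise $\Lambda^*=\Lambda$ and $\Lambda\le\theta$. In all cases $\Lambda=\Lambda^*\in\{\theta,\theta_s\}$.

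Now let $\varphi$ be any highest weight vector of $\B(S)$, of weight $\nu$. We must show that $\nu=0$. By (\ref{action}), the map $x\mapsto\varphi_x$ from $S$ to $\dd$ commutes with $\n^+$. As $v_-$ generates $S$ under $\n^+$, the element $a=\varphi_{v_-}$ of $\dd$ is nonzero. It has weight $\delta=\nu-\Lambda$, and skew-symmetry gives
\begin{equation}\label{tangent}
av_-=0,\qquad aS\subset\dd v_-.
\end{equation}

Suppose that $\Lambda=\theta$, and identify $S$ with the adjoint module. Then $[a,\dd]\subset[v_-,\dd]$. Taking orthogonal spaces for the Killing form, we see that the centralizer of $a$ contains that of $v_-$, and hence contains $\n^-$. So $\delta=-\theta$ and $\nu=0$.

It remains to exclude the case $\Lambda=\theta_s\ne\theta$. In types $B_n$ ($n\ge2$) and $G_2$, the symmetric square of $S$ is the sum of a trivial module and the simple module of highest weight $2\Lambda$. This contradicts $S\circ S=S$. So $\dd$ has type $C_n$ ($n\ge3$) or $F_4$, and the nonzero weights of $S$ are the short roots. Let $P$ be the set of short roots $\eta$ with $(\eta,\theta_s)>0$. In the usual coordinates, $P$ is respectively
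$$\{\varepsilon_1+\varepsilon_2\}\cup\{\varepsilon_i\pm\varepsilon_j: i\le2<j\}\qquad\mbox{or}\qquad\{\varepsilon_1\}\cup\{\tfrac12(\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3\pm\varepsilon_4)\},$$
so it spans $\h^*$. We have $\nu\ne0$, since otherwise $x\mapsto\varphi_x$ would be a nonzero module morphism from $S$ to $\dd$. Thus $\nu\ge\theta_s$, and $\delta$ is zero or a positive root. In the latter case both root spaces $\dd_{\pm\delta}$ kill $v_-$. So $(\delta,\theta_s)=0$ in both cases.

Every root $\gamma$ satisfies $(\gamma,\theta_s)\le(\theta_s,\theta_s)$ in these two types. Hence all the weights $\mu$ of $\dd v_-$ satisfy $(\mu,\theta_s)\le0$, and (\ref{tangent}) shows that $a$ kills the weight space $S_\eta$ for each $\eta\in P$. If $\delta=0$, then $a\in\h$ and $\eta(a)=0$ for all $\eta\in P$, which is absurd. If $\delta$ is a root, then $(\eta,\delta)\ge0$ for all $\eta\in P$. But $P$ is stable under the reflection in $\delta$, so $\delta$ is orthogonal to $P$, which is again absurd.

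Therefore $\B(S)$ is a trivial module. The last assertion follows from Lemma \ref{jac}.
\end{proof}

\section{The Lie-admissible case and the main results}\label{s5}

The following argument uses Cartan subalgebras in the spirit of \cite{LT,M72}. We denote by $R(\g)$ the radical of a Lie algebra $\g$. Its largest nilpotent ideal consists of the elements $x\in R(\g)$ for which $\ad(x)$ is nilpotent \cite[\S5, no. 3]{Bour}.

\begin{proposition}\label{lie}
Let $\g$ be a Lie algebra with a commutative product $\circ$ such that $(\g,\circ)$ is an Engel algebra and each $\ad(x)$ is a derivation of it. Then $\g\circ\g$ lies in the largest nilpotent ideal of $\g$.
\end{proposition}

\begin{proof}
The hypotheses are polynomial identities, so we may assume that $\K$ is algebraically closed. Let $x\in\g$. The derivation $\ad(x)$ kills $x$, so it kills $x\circ x$ and commutes with $L_x$. Moreover, (\ref{bider}) gives
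$$\ad(x\circ x)=2L_x\,\ad(x).$$
The two factors commute and the first one is nilpotent, so $\ad(x\circ x)$ is nilpotent.

Let $\pi:\g\to\g/R(\g)$ be the projection. In this semisimple quotient, $\pi(x\circ x)$ is a nilpotent element which commutes with $\pi(x)$. If $\pi(x)$ is regular semisimple, its centralizer is a Cartan subalgebra and contains no nonzero nilpotent element. Hence the polynomial map $x\mapsto\pi(x\circ x)$ vanishes on a Zariski dense set, and so everywhere. Thus every square lies in $R(\g)$ and is $\ad$-nilpotent. Since the squares span $\g\circ\g$, the result follows.
\end{proof}

\begin{theorem}\label{nobider}
A finite-dimensional simple commutative Engel algebra over a field of characteristic zero has no nonzero skew-symmetric biderivation.
\end{theorem}

\begin{proof}
Let $S$ be such an algebra and suppose that $0\ne\varphi\in\B(S)$. By Proposition \ref{red1}, $\g=(S,\varphi)$ is a Lie algebra with trivial centre. As $S\circ S=S$, Proposition \ref{lie} shows that $\g$ is nilpotent. But a nonzero nilpotent Lie algebra has nonzero centre.
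\end{proof}

Theorem \ref{equi} turns this statement into our main result.

\begin{theorem}\label{main}
Let $\A$ be a finite-dimensional simple flexible algebra over a field of characteristic zero. If $\A$ is a nilalgebra or, more generally, if $\A^+$ is an Engel algebra, then $\A$ is commutative or anticommutative.
\end{theorem}

\begin{proof}
By Lemma \ref{engel}, $\A^+$ is an Engel algebra in both cases. If $\A$ is not anticommutative, then $\A^+$ is simple by Theorem \ref{equi}. The commutator of $\A$ belongs to $\B(\A^+)$, which is zero by Theorem \ref{nobider}.
\end{proof}

\begin{corollary}\label{myung}
A noncommutative simple flexible nilalgebra $\A$ is isomorphic to $\A^-$. In particular, it is a Lie algebra if it is Lie-admissible, and a Malcev algebra if $\A^-$ is one. Moreover, the following assertions on finite-dimensional $\K$-algebras are equivalent:
\begin{enumerate}
\item[{\rm(1)}] there is no simple commutative nilalgebra;
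\item[{\rm(2)}] every simple flexible nilalgebra is anticommutative;
\item[{\rm(3)}] every simple flexible Lie-admissible nilalgebra is a Lie algebra.
\end{enumerate}
\end{corollary}

\begin{proof}
In an anticommutative algebra $[x,y]=2xy$, so $x\mapsto x/2$ is an isomorphism onto $\A^-$. The first statements and the implications $(1)\Rightarrow(2)\Rightarrow(3)$ thus follow from Theorem \ref{main}. A simple commutative nilalgebra would be flexible and Lie-admissible but not a Lie algebra, so $(3)\Rightarrow(1)$.
\end{proof}

To state the resulting classification we recall two families. For $\lambda\in\K$, let $M_n(\K)^{(\lambda)}$ be the space of $n\times n$ matrices with the product $\lambda xy+(1-\lambda)yx$. Next, let $V$ be a vector space with a nondegenerate symmetric bilinear form $B$ and an anticommutative product $\times$ such that $B(u\times v,w)=B(u,v\times w)$. We denote by $Q(V,B,\times)$ the unital algebra $\K1\oplus V$ in which $uv=B(u,v)1+u\times v$ for $u,v\in V$.

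We use the following classical theorem \cite{A48,A50,S55,Ko,Oe}; see also \cite[Ch. V]{Sch}. Over an algebraically closed field of characteristic zero, a finite-dimensional simple flexible power-associative algebra which is not a nilalgebra is a commutative Jordan algebra or belongs to one of these two families.

\begin{theorem}\label{class}
Let $\K$ be algebraically closed of characteristic zero. The finite-dimensional noncommutative simple flexible power-associative algebras over $\K$ are:
\begin{enumerate}
\item[{\rm(1)}] the simple anticommutative algebras;
\item[{\rm(2)}] the algebras $M_n(\K)^{(\lambda)}$ with $n\ge2$ and $\lambda\ne\frac12$;
\item[{\rm(3)}] the algebras $Q(V,B,\times)$ with $V\times V\ne0$.
\end{enumerate}
The Lie-admissible ones are the simple Lie algebras, the algebras in {\rm(2)}, and the algebras in {\rm(3)} for which $(V,\times)$ is a Lie algebra.
\end{theorem}

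\begin{proof}
The nilalgebras are given by Theorem \ref{main}, and the others by the theorem just quoted. Conversely, the algebras in the list are flexible, power-associative and noncommutative. Those in (2) and (3) are simple because their plus algebras are simple Jordan algebras; note that $\dim V\ge3$ in (3). The commutator is $2\lambda-1$ times the matrix commutator in (2). In (3), the element $1$ is central and $[u,v]=2u\times v$. This proves the last assertion.
\end{proof}

We turn to the second result, in which power-associativity is not assumed. For $n\ge3$ and $0\ne c\in\K$, let $\mathfrak{sl}_n(\K)_c$ be the space of traceless matrices with the product
$$x*y=\tfrac12(xy-yx)+c\left(xy+yx-\tfrac2n\tr(xy)I\right).$$
By \cite{BeOs,OM}, if $\K$ is algebraically closed and $\A$ is a flexible algebra such that $\A^-$ is a simple Lie algebra, then $\A$ is anticommutative or isomorphic to some $\mathfrak{sl}_n(\K)_c$.

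\begin{theorem}\label{semisimple}
Let $\A$ be a finite-dimensional flexible algebra over an algebraically closed field of characteristic zero. If $\A^-$ is a direct sum of simple ideals, then $\A$ is a direct sum of ideals, each of which is a simple anticommutative algebra or is isomorphic to some $\mathfrak{sl}_n(\K)_c$.
\end{theorem}

\begin{proof}
Write $\A^-=V_1\oplus\dots\oplus V_m$ with each $V_i$ simple. Then $V_i$ is the common kernel of the derivations $[z,\cdot]$ with $z\in V_j$, $j\ne i$. Hence $V_i\circ V_i\subset V_i$. For $x,z\in V_i$ and $y\in V_j$ with $j\ne i$, we have $[z,x]\circ y=[z,x\circ y]\in V_i$. Since $V_i=[V_i,V_i]$, this gives $V_i\circ V_j\subset V_i$, and by symmetry $V_i\circ V_j=0$. So each $V_i$ is an ideal of $\A$, and we may assume that $\A^-$ is simple.

Suppose that $\A$ is not anticommutative. The Lie algebra $\Der(\A^+)$ contains all the maps $[z,\cdot]$, so it acts irreducibly on $\A$. By Proposition \ref{red2}, $\A^-$ is a Lie algebra, and the result of \cite{BeOs,OM} applies.
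\end{proof}

\begin{remark}
Theorem \ref{main} fails without flexibility, even for Lie-admissible algebras. Nonsolvable nilalgebras which are neither commutative nor anticommutative appear in \cite{CH}. Here is a simple Lie-admissible one, built on the five-dimensional algebra of Suttles \cite{Su}.

Let $W$ be a plane with a symplectic form $\omega$, and put $E=W\oplus\K$. For $a\in W$ define $\rho(a)(w,s)=(sa,\omega(a,w))$. Then $\rho(a)^2(w,s)=(\omega(a,w)a,0)$ and $\rho(a)^3=0$. These formulas show that the operators $\rho(a)$ have no common proper nonzero invariant subspace. Let $T_a$ act on $U=E\oplus(E^*\otimes W)$ as $\rho(a)\oplus(\rho(a)^t\otimes I)$. On the $11$-dimensional space $\A=W\oplus U$ set
$$a\circ u=T_au,\qquad [e,f\otimes w]=f(e)w\qquad(a,w\in W,\ u\in U,\ e\in E,\ f\in E^*),$$
where the bracket takes values in the first summand $W$ of $\A$. All the products not determined by symmetry or skew-symmetry are zero, and $xy=x\circ y+\frac12[x,y]$.

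The algebra $\A^-$ is a two-step nilpotent Lie algebra, and $[T_a^iu,T_a^ju]=0$ for all $i,j\ge0$. So $x=a+u$ generates a commutative subalgebra, with $x^2=2T_au$ and $x^3=2T_a^2u$, in which all products of degree at least four vanish. Hence $\A$ is a nilalgebra. A nonzero ideal meets $W$ nontrivially, since $[u,U]\ne0$ for $0\ne u\in U$. It then meets $E$ nontrivially, and so contains $E$. Therefore it contains $[E,U]=W$ and $W\circ U=U$. Thus $\A$ is simple.
\end{remark}

\begin{remark}
Matrix algebras show that Theorem \ref{main} needs a nilpotency hypothesis. It also needs finite dimension, because of Smoktunowicz's simple associative nilalgebras over countable fields \cite{Sm}. The proof of Proposition \ref{red1} is valid in any characteristic different from $2$, but we do not know whether Theorem \ref{main} holds in positive characteristic.
\end{remark}

\end{document}
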